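\documentclass[11pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\MM}{\mathcal M}\newcommand{\FF}{\mathcal F}\newcommand{\JJ}{\mathcal J}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}
\title{Mirror relations in generalized complex geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Gualtieri proposed that two mirror Calabi--Yau manifolds should be joined by a smooth generalized complex submanifold of their product, with the mirror map as its integral transform. The proposal assumes neither a torus action nor a fibration over a common base. We show that it fails, in every dimension, unless the manifolds are flat. The obstruction is a numerical invariant of generalized Calabi--Yau structures, and it persists in the presence of $3$-form flux, coisotropic fibres, and degeneracies of codimension at least five.

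For Calabi--Yau manifolds with finite fundamental group, we classify the relations whose transform does not annihilate the holomorphic volume form: they are given by pairs of holomorphic coverings. The condition on the transform cannot be omitted. We construct a mirror relation between the complex and symplectic structures of every K\"ahler $K3$ surface.
\end{abstract}

\chapter{Introduction}

One of the original reasons for treating complex and symplectic structures as instances of a single geometry was that mirror symmetry exchanges them. Once both are regarded as generalized complex structures, in the sense of Hitchin~\cite{Hi} and Gualtieri~\cite{G}, one may hope that the exchange is carried out by a geometrical object.

The last chapter of~\cite{G} suggests what the object should be. It is a submanifold $\MM\subset A\times B$, submersing onto both factors and carrying a $2$-form $F$, whose generalized tangent bundle is transverse to those of the factors. Such a pair defines a transform of differential forms
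\[
\FF=(\pi_A)_*\circ e^F\circ\pi_B^*,
\]
and the hope, offered there as a speculation, is that the known mirror pairs of Calabi--Yau threefolds arise in this way. The least one would ask is that $\FF$ take the holomorphic volume form $\Omega$ of $B$ to a nonzero multiple of the symplectic spinor $e^{b+i\omega}$ of $A$. We prove that this cannot happen unless $A$ is finitely covered by a torus.

The picture is known to be correct for dual torus bundles. This is T-duality, as developed by Bouwknegt, Evslin and Mathai~\cite{BEM}, Ben-Bassat~\cite{BB}, and Cavalcanti and Gualtieri~\cite{CG}, and extended to certain non-free actions by Cavalcanti and Witte~\cite{CW}. It is also well understood that the torus fibrations of Strominger, Yau and Zaslow~\cite{SYZ} must in general have singular fibres, and Gross~\cite{Gr} relates their critical loci to the first Pontrjagin class. We take the use of that class from this circle of ideas. A general pair $(\MM,F)$, however, need not lie over a common base, its fibres need not be tori, and they may be coisotropic in the sense of Kapustin and Orlov~\cite{KO} rather than Lagrangian. Correspondences beyond torus bundles occur in Poisson--Lie duality~\cite{KS}, in the topological defects of Kapustin and Setter~\cite{KaSe}, and in the Courant algebroid relations of De Fraja, Marotta and Szabo~\cite{DMS1,DMS2}. The question we answer is whether this extra freedom can replace the singular fibres.

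Chapter~\ref{alg} contains the linear algebra. It is the same as for T-duality~\cite{CG}, and we include proofs to make clear that no invariance is used.

In Chapter~\ref{trans} we show that the transform is linear over the Pontrjagin ring. We deduce that certain characteristic numbers of a generalized Calabi--Yau structure, of any type, are preserved by every mirror relation whose transform does not annihilate the pure spinor. We call such relations \emph{effective}.

Chapter~\ref{cy} contains the main results. Theorem~\ref{nogo} answers the question above. Theorem~\ref{class} classifies effective relations on Calabi--Yau manifolds with finite fundamental group. Theorem~\ref{period} shows that when the fibres are Lagrangian, a non-flat K\"ahler Calabi--Yau manifold has no effective relation with any closed symplectic manifold, K\"ahler or not.

In Chapter~\ref{ex} we construct mirror relations which are not effective, including some on $K3$ surfaces. Thus the obstruction is not to the existence of $\MM$, but to its doing what was intended.

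The scope of these results should be stated plainly. They settle one question from~\cite{G}, in the negative and by elementary means. They do not construct the singular correspondences which must replace the smooth ones, and Chapter~\ref{spec} records what remains open.

\chapter{Linear algebra of correspondences}\label{alg}

For a real vector space $U$, the sum $U\oplus U^*$ has the inner product $\langle X+\xi,X+\xi\rangle=\xi(X)$. Its Clifford algebra acts irreducibly on $\wedge^\bullet U^*$ by $(X+\xi)\cdot\varphi=i_X\varphi+\xi\wedge\varphi$. A generalized complex structure $\JJ$ is an orthogonal complex structure on $U\oplus U^*$. Its $+i$-eigenspace $L$ is the annihilator of a unique line $K$ of complex forms, the canonical line. We write $\alpha$ for the antiautomorphism which reverses the order of a product of $1$-forms, and
\[
(\chi,\varphi)=(\alpha(\chi)\wedge\varphi)_{\mathrm{top}}
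\]
for the Mukai pairing.

We use the following facts from~\cite[\S4.1]{G}. A generator of $K$ has the form $\rho=e^{b+i\omega}\theta$, where $b,\omega$ are real $2$-forms and $\theta$ is decomposable. It satisfies $(\bar\rho,\rho)\neq0$. The degree of $\theta$ is the type of $\JJ$, and $\omega$ restricts to a well-defined symplectic form on $\Delta=\ker(\bar\theta\wedge\theta)$.

\section{Nondegeneracy}

Let $p:T\to U$ and $q:T\to W$ be surjective linear maps whose kernels $V_p,V_q$ intersect trivially, and let $F\in\wedge^2T^*$. Define
\begin{equation}\label{R}
R=\{(pZ+\xi,\ qZ+\eta)\ :\ Z\in T,\ \ q^*\eta-p^*\xi=i_ZF\}.
\end{equation}
Apart from the sign of $\xi$, this is the generalized tangent space of $(T,F)$ in $U\oplus W$. It therefore has dimension $\dim U+\dim W$, and is isotropic for the difference of the two inner products.

\begin{prop}\label{graph}
The space $R$ meets both $U\oplus U^*$ and $W\oplus W^*$ trivially if and only if $F:V_p\times V_q\to\RR$ is a perfect pairing. In that case $R$ is the graph of an isometry $\Phi:W\oplus W^*\to U\oplus U^*$.
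\end{prop}
\begin{proof}
An element of $R$ with vanishing first component is given by $Z\in V_p$ and $\eta$ with $q^*\eta=i_ZF$. Such an $\eta$ exists exactly when $F(Z,V_q)=0$, and the element is nonzero exactly when $Z\ne0$. The same applies to the other component. If both intersections vanish, then $R$ injects into both summands. Counting dimensions gives $\dim U=\dim W$, and both injections are isomorphisms.
\end{proof}

\section{The action on spinors}

Assume that the pairing is perfect, and choose a basis $v_1,\dots,v_k$ of $V_p$. A form on $T$ which is killed by contraction with $V_p$ is pulled back from $U$. We may therefore define $f:\wedge^\bullet W^*\to\wedge^\bullet U^*$ by
\begin{equation}\label{f}
p^*f(\varphi)=i_{v_k}\cdots i_{v_1}\big(e^F\wedge q^*\varphi\big).
\end{equation}

\begin{prop}\label{spin}
The map $f$ is an isomorphism, and $\Phi(e)\cdot f(\varphi)=(-1)^kf(e\cdot\varphi)$ for all $e\in W\oplus W^*$. Hence $\Phi$ intertwines two generalized complex structures if and only if $f$ identifies their canonical lines.
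\end{prop}
\begin{proof}
With $Z,\xi,\eta$ as in~(\ref{R}), we have
\[
(Z+p^*\xi)\cdot(e^Fq^*\varphi)=e^F(Z+i_ZF+p^*\xi)\cdot q^*\varphi=e^Fq^*\big((qZ+\eta)\cdot\varphi\big).
\]
Each $i_{v_j}$ anticommutes with $Z+p^*\xi$, which gives the identity. The kernel of $f$ is thus a Clifford submodule. It is not the whole module, since a $k$-form with $\varphi(qv_1,\dots,qv_k)=1$ is sent to a form whose component of degree zero is $1$. By irreducibility $f$ is injective, and so bijective. The last statement follows by taking annihilators.
\end{proof}

\chapter{The transform}\label{trans}

We now pass to manifolds. Throughout, $A$ and $B$ are closed, connected and oriented, of dimension $2n$. They carry real closed $3$-forms $H_A,H_B$, and we write $d_H=d+H\wedge$. The cohomology of $d_H$ is a module over de Rham cohomology, and the integrated Mukai pairing descends to it. Characteristic classes are taken with real coefficients.

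\section{Correspondences and Pontrjagin classes}

\begin{defn}\label{corr}
A \emph{nondegenerate correspondence of rank $k$} consists of a closed connected oriented manifold $\MM$ of dimension $2n+k$, submersions $\pi_A:\MM\to A$ and $\pi_B:\MM\to B$, and a real $2$-form $F$ on $\MM$, such that
\begin{itemize}
\item $dF=\pi_B^*H_B-\pi_A^*H_A$, and
\item the bundles $V_A=\ker d\pi_A$ and $V_B=\ker d\pi_B$ intersect trivially and are paired perfectly by $F$.
\end{itemize}
\end{defn}

By Proposition~\ref{graph}, the second condition is the transversality required in~\cite[Chapter 8]{G}. We allow $\MM$ to be immersed in $A\times B$, so that a non-orientable correspondence may be replaced by its double cover.

We normalize fibre integration so that $\pi_*(\pi^*\chi\wedge\psi)=\chi\wedge\pi_*\psi$; it then commutes with $d$. The transforms in the two directions are
\[
\FF\varphi=\pi_{A*}(e^F\wedge\pi_B^*\varphi),\qquad \FF'\chi=\pi_{B*}(e^{-F}\wedge\pi_A^*\chi).
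\]
As in~\cite{BEM}, the condition on $dF$ gives
\begin{equation}\label{chain}
d_{\pi_A^*H_A}(e^F\pi_B^*\varphi)=e^F\pi_B^*(d_{H_B}\varphi),
\end{equation}
so $\FF$, and likewise $\FF'$, acts on twisted cohomology. The two transforms are adjoint:
\begin{equation}\label{adj}
\int_A(\chi,\FF\varphi)=\int_\MM\pi_A^*\alpha(\chi)\wedge e^F\wedge\pi_B^*\varphi=\pm\int_B(\FF'\chi,\varphi).
\end{equation}
To obtain the second equality, apply $\alpha$ to the integrand, integrate over the fibres of $\pi_B$, and apply $\alpha$ again. The sign depends only on $n$ and $k$.

For a polynomial $P$ in the Pontrjagin classes, let $P_A$ and $P_B$ denote its values on $TA$ and $TB$, or closed forms representing them.

\begin{prop}\label{linear}
For any nondegenerate correspondence and any twisted cohomology class $x$ on $B$,
\[
\FF(P_B\cdot x)=P_A\cdot\FF(x).
\]
\end{prop}
\begin{proof}
The tangent bundle of $\MM$ splits in two ways,
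\[
\pi_A^*TA\oplus V_A\cong T\MM\cong\pi_B^*TB\oplus V_B,
\]
and $F$ gives $V_A\cong V_B^*\cong V_B$. The total real Pontrjagin class is multiplicative and invertible, so $\pi_A^*TA$ and $\pi_B^*TB$ have the same Pontrjagin classes. Hence $\pi_B^*P_B=\pi_A^*P_A+d\tau$ for some form $\tau$.

Let $\varphi$ represent $x$ and put $\psi=e^F\pi_B^*\varphi$. By~(\ref{chain}), $d\tau\wedge\psi=d_{\pi_A^*H_A}(\tau\wedge\psi)$. Therefore
\[
\FF(P_B\wedge\varphi)=P_A\wedge\FF\varphi+d_{H_A}\pi_{A*}(\tau\wedge\psi).\qedhere
\]
\end{proof}

\section{Mirror relations}

\begin{defn}
Let $A$ and $B$ be generalized complex. A \emph{mirror relation} is a nondegenerate correspondence such that $\Phi\JJ_B=\JJ_A\Phi$ at each point of $\MM$.
\end{defn}

Equivalently, $(\MM,F)$ is a generalized complex submanifold of $A\times B$, where the sign of covectors is reversed on the first factor. This is the product version of the proposal in~\cite{G}, which is the one satisfied by T-duality~\cite{CG}.

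Suppose now that both structures are generalized Calabi--Yau, so that their canonical bundles have nowhere-vanishing $d_H$-closed sections $\rho_A,\rho_B$.

\begin{lemma}\label{const}
On a closed connected generalized Calabi--Yau manifold, a $d_H$-closed section of the canonical bundle is a constant multiple of $\rho$. This holds even for sections with distributional coefficients.
\end{lemma}
\begin{proof}
If $u\rho$ is $d_H$-closed then $du\wedge\rho=0$, so $du$ takes values in $L$. Choose a maximal positive definite subbundle $C_+\subset T\oplus T^*$ which is stable under $\JJ$, as in~\cite[\S4.2]{G}. Orthogonal projection onto $C_+$ commutes with $\JJ$, and restricts to an isomorphism $T^*\to C_+$ because $T^*$ is null. Transporting $\JJ|_{C_+}$ to $T^*$ gives an almost complex structure for which $du$ has type $(1,0)$. Thus $u$ is a pseudoholomorphic function. It is smooth by elliptic regularity, and constant by the maximum principle.
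\end{proof}

Up to a sign which is constant on forms of given parity, the integrand defining $\FF\varphi$ at a point of $A$ is the map~(\ref{f}). By Proposition~\ref{spin}, the integrand of $\FF\rho_B$ is therefore $\rho_A\otimes\nu$, where $\nu$ is a nowhere-vanishing complex volume form along the fibres of $\pi_A$. The same holds in the other direction, and Lemma~\ref{const} gives constants $c,c'$ with
\begin{equation}\label{cc}
\FF\rho_B=c\,\rho_A,\qquad\FF'\rho_A=c'\rho_B,\qquad c=\int_{\pi_A^{-1}(a)}\nu .
\end{equation}

\begin{defn}
A mirror relation is \emph{effective} if $c\neq0$.
\end{defn}

\begin{remark}\label{calib}
The form $(\bar\rho,\rho)$ vanishes nowhere and is either real or purely imaginary. Its integral is thus nonzero, and so is the class of $\rho$. Hence a mirror relation is effective whenever $\FF$ is injective on cohomology. It is also effective whenever $\nu$ has constant phase. If $A$ is symplectic, $B$ is complex and $k=n$, then $\nu$ is the restriction of $\pm\pi_B^*\Omega$. Constant phase is then the calibration condition familiar from special Lagrangian submanifolds.
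\end{remark}

\begin{example}[T-duality]\label{flat}
Let $A$ and $B$ be $2$-tori with coordinates $(x,y)$ and $(x,\tilde y)$ of period one. Let $\MM=T^3$, $F=dy\wedge d\tilde y$ and $\Omega=dx+i\,d\tilde y$. Then $\FF\Omega=i\,e^{i\omega}$ with $\omega=dy\wedge dx$. Products of this example are effective mirror relations in every dimension.
\end{example}

\section{The invariance theorem}

\begin{defn}
For a closed generalized Calabi--Yau manifold and a polynomial $P$ in its Pontrjagin classes, define
\[
P(\JJ)=\frac{\int(\bar\rho,P\wedge\rho)}{\int(\bar\rho,\rho)},\qquad\kappa(\JJ)=p_1(\JJ).
\]
\end{defn}

These numbers are independent of the choice of $\rho$, by Lemma~\ref{const}. They are unchanged by $B$-field transforms and by finite coverings.

\begin{theorem}[Invariance theorem]\label{inv}
If two closed generalized Calabi--Yau manifolds are joined by an effective mirror relation, then $P(\JJ_A)=P(\JJ_B)$ for every $P$. Moreover $c'\ne0$.
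\end{theorem}
\begin{proof}
Take $\chi=\bar\rho_A$ and $\varphi=P_B\wedge\rho_B$ in~(\ref{adj}). Since $\FF'$ is real, Proposition~\ref{linear} and~(\ref{cc}) give
\[
c\int_A(\bar\rho_A,P_A\wedge\rho_A)=\pm\,\overline{c'}\int_B(\bar\rho_B,P_B\wedge\rho_B).
\]
For $P=1$ the left side is nonzero, so $c'\neq0$. Dividing the general equation by this special case proves the result.
\end{proof}

\begin{example}[Complex type]\label{cx}
Using a Chern connection, $p_j$ is represented by a form of type $(2j,2j)$. Its product with an $(n,0)$-form vanishes identically for $j>0$. Hence $\kappa=0$.
\end{example}

\begin{example}[Symplectic type]\label{sy}
If $\rho=e^{b+i\omega}$, then $\alpha(\bar\rho)\wedge\rho=e^{2i\omega}$, so that
\[
\kappa=-\frac{n(n-1)}4\,\frac{\int p_1\wedge\omega^{n-2}}{\int\omega^n}.
\]
For a K\"ahler form on a $K3$ surface this is $24/\!\int\omega^2$. An effective relation between two such structures therefore preserves the volume. On tori, by contrast, T-duality in all directions inverts it.
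\end{example}

\section{Degeneracies of high codimension}

We may allow the correspondence to degenerate on a small set. Let $\MM$ be closed and oriented, with smooth maps $\pi_A,\pi_B$ and a smooth form $F$ satisfying the condition on $dF$. Suppose that the remaining conditions, including that $\pi_A,\pi_B$ be submersions, hold only outside a subcomplex $\Sigma$ of a triangulation of $\MM$. The transforms are then defined as currents by~(\ref{adj}).

\begin{prop}\label{sing}
If $\Sigma$ has codimension at least five, then~(\ref{cc}) holds for some constants $c,c'$, and Proposition~\ref{linear} and Theorem~\ref{inv} remain true for $P=p_1$.
\end{prop}
\begin{proof}
By duality $H^4(\MM,\MM\setminus\Sigma)\cong H_{\dim\MM-4}(\Sigma)=0$, so restriction to $\MM\setminus\Sigma$ is injective on $H^4$. The equality $\pi_A^*p_1(A)=\pi_B^*p_1(B)$ holds there, and hence on $\MM$. Currents compute twisted cohomology, and the proof of Proposition~\ref{linear} goes through.

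For a mirror relation, let $\chi$ be a form with $(\chi,\rho_A)=0$ at each point. By Proposition~\ref{spin}, the top degree part of $\pi_A^*\alpha(\chi)\wedge e^F\pi_B^*\rho_B$ vanishes outside $\Sigma$, and so everywhere. Hence $\FF\rho_B$ is a distributional section of the canonical bundle. It is $d_{H_A}$-closed, so it equals $c\rho_A$ by Lemma~\ref{const}. The same argument applies to $\FF'\rho_A$, and the proof of Theorem~\ref{inv} is unchanged.
\end{proof}

\chapter{Calabi--Yau manifolds}\label{cy}

We use the following standard results on a compact K\"ahler manifold with $c_1=0$; see~\cite{Y,Be,Bes}. Every K\"ahler class contains a Ricci-flat metric, and for this metric
\begin{equation}\label{yau}
\int p_1\wedge\omega^{n-2}=-C_n\int|\mathrm{Rm}|^2\,\omega^n,\qquad C_n>0\quad(n\ge2).
\end{equation}
Holomorphic forms are parallel. A finite cover is the product of a complex torus with simply connected factors of irreducible, nontrivial holonomy. In particular the manifold is finitely covered by a torus if $p_1=0$, and we then call it \emph{flat}.

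\section{The obstruction to mirror symmetry}

The following theorem assumes no compatibility between $\MM$ and the generalized complex structures. It therefore applies whichever structure is placed on $A\times B$, a choice which is left open in~\cite{G}.

\begin{theorem}\label{nogo}
Let $B$ be a complex manifold with a $d_{H_B}$-closed $(n,0)$-form $\Omega$, and let $(\MM,F)$ be a nondegenerate correspondence of any rank. If the component of degree zero of $\FF\Omega$ is nonzero, then all real Pontrjagin classes of $A$ vanish. If moreover $H_B=0$ and $\FF$ is injective on cohomology, then so do those of $B$.
\end{theorem}
\begin{proof}
The form $\FF\Omega=c+\beta_2+\cdots$ is even and $d_{H_A}$-closed. Hence $c$ is a nonzero constant and $cH_A=-d\beta_2$. Choose a real $2$-form $b$ with $H_A=-db$. Multiplication by $e^{-b}$ identifies twisted with ordinary cohomology, and takes the class of $\FF\Omega$ to an invertible element of $H^\bullet(A,\CC)$.

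For $j>0$ we have $p_j(B)\cdot[\Omega]=0$, by Example~\ref{cx}. Proposition~\ref{linear} gives $p_j(A)\cdot[\FF\Omega]=0$, and so $p_j(A)=0$. Finally, if $H_B=0$, then $\FF(p_j(B))=p_j(A)\cdot\FF(1)=0$.
\end{proof}

\begin{corollary}\label{answer}
Let $A$ and $B$ be compact K\"ahler Calabi--Yau manifolds, with $H_A=H_B=0$. Suppose that the transform of a nondegenerate correspondence takes $[\Omega_B]$ to a nonzero multiple of $[e^{b+i\omega}]$, where $b,\omega$ are closed $2$-forms on $A$. Then $A$ is flat. If the transform is injective on cohomology, $B$ is flat as well. The same holds if the correspondence degenerates in codimension at least five.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{nogo} with~(\ref{yau}). Only $p_1$ is needed, so Proposition~\ref{sing} gives the last statement.
\end{proof}

In particular the mirror map of the quintic threefold is not the transform of such a correspondence, in either direction. By Example~\ref{flat}, the flat case does occur.

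\section{Classification of effective relations}

A hyperk\"ahler manifold, or a product of Calabi--Yau manifolds, has natural generalized Calabi--Yau structures besides the complex and K\"ahler ones. We treat them all at once.

\begin{defn}
A generalized Calabi--Yau structure is \emph{parallel} if $\rho=e^{b}\rho_0$, where $b$ is a real $2$-form and $\rho_0$ is parallel for a Ricci-flat K\"ahler metric.
\end{defn}

\begin{prop}\label{pos}
A parallel structure on a closed manifold with finite fundamental group has $\kappa\geq0$. Equality holds if and only if it has type $n$.
\end{prop}
\begin{proof}
We may pass to the universal cover $\prod A_j$ and take $b=0$. The holonomy group is a product of groups acting irreducibly and nontrivially on the factors. The only parallel subbundles of the tangent bundle are therefore sums of the $TA_j$, and a parallel $2$-form is a sum of forms on the factors.

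The distribution $\Delta$ and its symplectic form are determined pointwise by $\rho$, so they are parallel. Write $\Delta=\bigoplus_{j\in S}TA_j$ and $\omega|_\Delta=\sum_{j\in S}\omega_j$. By irreducibility $(g^{-1}\omega_j)^2$ is a negative constant on $TA_j$. After rescaling that factor, $\omega_j$ is thus the K\"ahler form of a Ricci-flat metric which is not flat.

Now $\alpha(\bar\rho)\wedge\rho=\alpha(\bar\theta)\wedge\theta\wedge e^{2i\omega}$, and $\bar\theta\wedge\theta$ is a constant multiple of the volume form of the remaining factors. It follows that
\[
\kappa=\sum_{j\in S}\frac{\int_{A_j}p_1(A_j)\,e^{2i\omega_j}}{\int_{A_j}e^{2i\omega_j}}.
\]
Each term is positive, by Example~\ref{sy} and~(\ref{yau}). The set $S$ is empty exactly when the type is $n$.
\end{proof}

\begin{prop}\label{hol}
Let $A,B$ be compact K\"ahler manifolds with $c_1=0$ and finite fundamental group. A nondegenerate correspondence which is an immersed complex submanifold of $A\times B$ has rank zero.
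\end{prop}
\begin{proof}
Replace $A,B$ by their universal covers, and $\MM$ by a component of its pullback. The manifold $\MM$ is K\"ahler. The fibres of both projections are connected, of some complex dimension $r$.

Since $A$ is simply connected, the theorem of Blanchard and Deligne~\cite{De} shows that the cohomology of $\MM$ surjects onto that of each fibre of $\pi_A$. Restriction respects the Hodge decomposition, and its kernel does not depend on the fibre. Hence there are holomorphic $r$-forms $s_1,\dots,s_N$ on $\MM$ which restrict to a basis for the holomorphic $r$-forms of every fibre.

Let $\Omega$ be a holomorphic volume form on $B$. Contracting $\pi_B^*\Omega$ with $r$ vectors in $V_A^{1,0}$ defines a holomorphic section $s$ of $K_{\MM/A}\otimes\pi_A^*\Omega_A^{n-r}$. By the previous paragraph,
\[
s=\sum_j s_j\otimes\pi_A^*\varphi_j
\]
for holomorphic forms $\varphi_j$ on $A$, and these are parallel. At a point $m$ over $a\in A$, the form on $T_aA$ defined up to scale by $s(m)$ is therefore invariant under holonomy. Since $\pi_B^*\Omega$ is a complex volume form on $T\MM/V_B$, the kernel of $s(m)$ is $d\pi_A(V_B)$. This subspace is thus a sum of tangent spaces to factors of $A$. There are finitely many such sums and $\MM$ is connected, so $d\pi_A(V_B)=\pi_A^*TA'$ for a fixed decomposition $A=A'\times A''$.

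By symmetry $V_A\cong\pi_B^*TB'$ for a factor $B'$ of $B$. Let $Y$ be a fibre of $\pi_B$. Then $V_A|_Y$ is trivial, and hence so is $TY=V_B|_Y\cong V_A^*|_Y$. On the other hand $Y$ maps to $A'$ by a local diffeomorphism, which is a finite covering. Therefore $p_1(A')=0$. Being flat and simply connected, $A'$ is a point, and $r=0$.
\end{proof}

\begin{theorem}[Classification theorem]\label{class}
Let $A$ and $B$ be closed manifolds with finite fundamental group. Give $B$ the complex structure of a K\"ahler Calabi--Yau manifold, and give $A$ any parallel generalized Calabi--Yau structure. If they are joined by an effective mirror relation $\MM$, then $A$ has type $n$, and both projections of $\MM$ are finite holomorphic coverings. If $A$ and $B$ are simply connected, $\MM$ is the graph of a biholomorphism.
\end{theorem}
\begin{proof}
By Theorem~\ref{inv} and Example~\ref{cx}, $\kappa(\JJ_A)=0$. Proposition~\ref{pos} shows that $A$ has type $n$. Its complex structure $I$ is parallel, so it is K\"ahler for the Ricci-flat metric $g+I^*g$.

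A structure of type $n$ preserves $T^*$, and induces its complex structure, up to a universal sign, on the quotient $T$. The space~(\ref{R}) is stable under $\JJ_A\oplus\JJ_B$, and it projects onto $T\MM$. Hence $\MM$ is an immersed complex submanifold, and Proposition~\ref{hol} applies.
\end{proof}

\section{Lagrangian fibres}

In the smallest possible rank, effectiveness alone constrains $B$, with no K\"ahler hypothesis on $A$.

\begin{theorem}\label{period}
Let $A$ be of symplectic type and let $B$ be a complex manifold with a holomorphic volume form. A mirror relation between them has rank $k\geq n$. If it is effective and $k=n$, then the universal cover of $B$ admits a holomorphic immersion into some $\CC^N$. In particular, if $B$ is K\"ahler then it is flat.
\end{theorem}
\begin{proof}
Let $\rho_A=e^{b+i\omega}$ and $\sigma=F-\pi_A^*(b+i\omega)$, so that $d\sigma=\pi_B^*H_B$. The map $\Phi$ identifies
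\[
L_B=T_{0,1}\oplus T^*_{1,0}\quad\text{with}\quad L_A=\{X-i_X(b+i\omega)\}.
\]
The corresponding vectors $Z$ in~(\ref{R}) form a complex subbundle $\ell$ of rank $2n$. They satisfy $d\pi_B(Z)\in T_{0,1}$ and $i_Z\sigma\in\pi_B^*T^*_{1,0}$. Since $(d\pi_B)^{-1}T_{0,1}$ has rank $k+n$, we obtain $k\ge n$.

Suppose that $k=n$. Then $\ell=(d\pi_B)^{-1}T_{0,1}$, and $\sigma$ vanishes on $\wedge^2\ell$. Over a holomorphic chart of $B$ we may therefore write
\[
\sigma=\sum_j dz_j\wedge\theta_j
\]
with complex $1$-forms $\theta_j$ on $\MM$. In particular $\pi_A$ immerses each fibre $Y$ of $\pi_B$ as a Lagrangian. Evaluating $d\sigma=\pi_B^*H_B$ on two vectors tangent to $Y$ and a lift of $\partial/\partial z_j$ shows that $\theta_j|_Y$ is closed.

Given a loop $\gamma$ in $Y$, extend it to a smooth family of loops in nearby fibres. Integrating $\sigma$ along this family gives the $(1,0)$-form
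\[
\lambda_\gamma=\sum_j\Big(\int_\gamma\theta_j\Big)dz_j,
\]
which depends only on the homology class of $\gamma$. It is closed, because $d\sigma$ is pulled back from $B$. On the universal cover $\widetilde B$, primitives of these forms define a holomorphic map
\[
\widetilde B\longrightarrow H^1(Y,\CC),
\]
whose derivative takes $\partial/\partial z_j$ to $[\theta_j]$. Finally,
\[
c'\Omega=\FF'\rho_A=\pi_{B*}e^{-\sigma}=\pm\Big(\int_Y\theta_1\wedge\dots\wedge\theta_n\Big)dz_1\wedge\dots\wedge dz_n .
\]
By Theorem~\ref{inv}, $c'\neq0$. The classes $[\theta_j]$ are thus independent at every point, and the map is an immersion. If $B$ is K\"ahler, then $\widetilde B$ is the product of a vector space and a compact manifold, and the latter must be a point.
\end{proof}

The map used here is a complex form of the period coordinates on a moduli space of Lagrangians; compare~\cite{Hi2}.

\chapter{Exotic examples of mirror relations}\label{ex}

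One might suspect that non-flat Calabi--Yau manifolds admit no mirror relations of positive rank at all. We now show that this is false. The construction uses the normal form of a magnetic cotangent bundle near its zero section, an idea familiar from the study of charged particles at low energy; see Ginzburg and Kerman~\cite{GK}.

\begin{theorem}\label{exist}
Let $(B,I,\omega)$ be a compact K\"ahler manifold with $c_1=0$, whose tangent bundle is smoothly a sum of complex line bundles. Then there is an embedded mirror relation of rank $n$ between the symplectic manifold $A=(B,\omega)$ and the complex manifold $(B,I)$, with $H_A=H_B=0$.
\end{theorem}
\begin{proof}
Let $\pi:T^*_{1,0}B\to B$ be the holomorphic cotangent bundle, with tautological form $\lambda$. Put
\[
\varsigma=d\lambda+i\pi^*\omega,\qquad\varpi=\mathrm{Im}\,\varsigma .
\]
Taking imaginary parts identifies this bundle with the real cotangent bundle. The form $\varpi$ is then the canonical symplectic form plus $\pi^*\omega$. Along the zero section,
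\[
\varpi(X+\xi,Y+\eta)=\xi(Y)-\eta(X)+\omega(X,Y).
\]
The zero section is therefore symplectic, with symplectic normal bundle $N=\{X-i_X\omega\}$, and $d\pi$ identifies $N$ with $(TB,-\omega)$.

Split $N$ into Hermitian line bundles $N_j$, with fibre norms $r_j$. Since $c_1=0$, we may choose real connection forms $\vartheta_j$ on their unit circle bundles with $\sum d\vartheta_j=0$. By the symplectic neighbourhood theorem~\cite{MS}, a neighbourhood of the zero section in $(T^*_{1,0}B,\varpi)$ is isomorphic to one in $N$ with the form
\[
\omega+\tfrac12\sum_j d(r_j^2\vartheta_j).
\]
The isomorphism may be taken to induce the identity on $N$. For small $\varepsilon>0$, define
\[
\MM=\{r_1=\dots=r_n=\varepsilon\},\qquad\pi_B=\pi|_\MM,\qquad F=-\mathrm{Re}\,\varsigma|_\MM,
\]
and let $\pi_A$ be the restriction of the bundle projection of $N$.

Then $\pi_A$ is a principal $T^n$-bundle, $F$ is closed, and $\varpi|_\MM=\pi_A^*\omega$. It follows that $V_A$ is the $\varpi$-orthogonal of $T\MM$. The two projections together map a neighbourhood of the zero section diffeomorphically onto a neighbourhood of the diagonal in $B\times B$. Hence $\MM$ is embedded.

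Each fibre of $V_A$ is a Lagrangian subspace of a fibre of $N$. As $\varepsilon\to0$, the derivative of $\pi$ along the fibres of $N$ converges uniformly to the isomorphism $N\to(TB,-\omega)$. Lagrangian subspaces of $TB$ are totally real, and they form a compact set. So for small $\varepsilon$, the map $d\pi$ sends $V_A$ isomorphically onto a totally real $n$-plane.

Let $V=\ker d\pi$, which is Lagrangian for $\varpi$. The $\varpi$-orthogonal of $T\MM+V$ is $V_A\cap V=0$. Thus $\pi_B$ is a submersion, with $V_B=T\MM\cap V$.

Suppose that $v\in V_B$ satisfies $F(v,V_A)=0$. Since $\varpi(v,V_A)=0$ as well, the form $i_v\varsigma$ vanishes on $V_A$. But $i_v\varsigma=\pi^*\eta$, where $\eta$ is the $(1,0)$-covector which $v$ represents. A $(1,0)$-covector vanishing on a totally real $n$-plane is zero. Hence $v=0$, and the correspondence is nondegenerate.

Finally, let $\Omega$ be a local holomorphic volume form. We have $\varsigma\wedge\pi^*\Omega=0$ and $F=i\pi_A^*\omega-\varsigma|_\MM$, so
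\[
e^F\wedge\pi_B^*\Omega=\pi_A^*e^{i\omega}\wedge\pi_B^*\Omega .
\]
The map~(\ref{f}) therefore takes $\Omega$ to a multiple of $e^{i\omega}$. By Proposition~\ref{spin}, $\MM$ is a mirror relation.
\end{proof}

\begin{example}[$K3$ surfaces]
The $K3$ lattice contains a hyperbolic plane, and hence a class of square $-24$. Let $E$ be the corresponding smooth line bundle. Rank two complex bundles on a $4$-manifold are classified by their Chern classes, so $T\cong E\oplus E^{-1}$. Every K\"ahler $K3$ surface thus has a mirror relation between its symplectic and complex structures.

The fibres of $\pi_A$ are small tori, on which $\Omega$ integrates to zero, so the relation is not effective. The two values of $\kappa$ are $24/\!\int\omega^2$ and $0$. Hence effectiveness cannot be dropped from Theorems~\ref{inv}, \ref{class} or~\ref{period}.
\end{example}

\chapter{Speculations on singular relations}\label{spec}

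Nothing in this chapter is claimed as a theorem. By Corollary~\ref{answer}, a correspondence which induces the mirror map on a non-flat Calabi--Yau manifold must degenerate in codimension at most four. This is the codimension of the critical set of an elliptically fibred $K3$ surface, and of the torus fibrations in~\cite{Gr}. We therefore expect the bound in Proposition~\ref{sing} to be sharp, although we have not constructed an effective relation which attains it.

When $\Sigma$ has codimension four, the class $\pi_A^*p_1(A)-\pi_B^*p_1(B)$ is supported on $\Sigma$. The argument of Theorem~\ref{inv} then suggests a residue formula for $\kappa(\JJ_A)-\kappa(\JJ_B)$ as an integral over the degeneracy locus. The main open problem is to find local models along $\Sigma$ for which the known mirror pairs are joined by effective relations.

\begin{thebibliography}{99}
\bibitem{Be} A. Beauville, Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle, \emph{J. Differential Geom.} 18 (1983).
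\bibitem{BB} O. Ben-Bassat, Mirror symmetry and generalized complex manifolds, arXiv:math/0405303.
\bibitem{Bes} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.
\bibitem{BEM} P. Bouwknegt, J. Evslin and V. Mathai, T-duality: topology change from $H$-flux, \emph{Comm. Math. Phys.} 249 (2004).
\bibitem{CG} G. R. Cavalcanti and M. Gualtieri, Generalized complex geometry and T-duality, arXiv:1106.1747.
\bibitem{CW} G. R. Cavalcanti and A. Witte, Non-principal T-duality, generalized complex geometry and blow-ups, arXiv:2211.17173.
\bibitem{DMS1} T. C. De Fraja, V. E. Marotta and R. J. Szabo, T-dualities and Courant algebroid relations, arXiv:2308.15147.
\bibitem{DMS2} T. C. De Fraja, V. E. Marotta and R. J. Szabo, Generalised complex and spinor relations, arXiv:2603.10819.
\bibitem{De} P. Deligne, Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales, \emph{Publ. Math. IH\'ES} 35 (1968).
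\bibitem{GK} V. L. Ginzburg and E. Kerman, Periodic orbits in magnetic fields in dimensions greater than two, \emph{Contemp. Math.} 246 (1999).
\bibitem{Gr} M. Gross, Topological mirror symmetry, \emph{Invent. Math.} 144 (2001).
\bibitem{G} M. Gualtieri, \emph{Generalized complex geometry}, D.Phil. thesis, Oxford, 2003, arXiv:math/0401221.
\bibitem{Hi2} N. Hitchin, The moduli space of special Lagrangian submanifolds, \emph{Ann. Scuola Norm. Sup. Pisa} 25 (1997).
\bibitem{Hi} N. Hitchin, Generalized Calabi--Yau manifolds, \emph{Q. J. Math.} 54 (2003).
\bibitem{KO} A. Kapustin and D. Orlov, Remarks on A-branes, mirror symmetry, and the Fukaya category, \emph{J. Geom. Phys.} 48 (2003).
\bibitem{KaSe} A. Kapustin and K. Setter, Geometry of topological defects of two-dimensional sigma models, arXiv:1009.5999.
\bibitem{KS} C. Klim\v c\'\i k and P. \v Severa, Dual non-Abelian duality and the Drinfeld double, \emph{Phys. Lett. B} 351 (1995).
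\bibitem{MS} D. McDuff and D. Salamon, \emph{Introduction to symplectic topology}, 3rd ed., Oxford University Press, 2017.
\bibitem{SYZ} A. Strominger, S.-T. Yau and E. Zaslow, Mirror symmetry is T-duality, \emph{Nuclear Phys. B} 479 (1996).
\bibitem{Y} S.-T. Yau, On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation I, \emph{Comm. Pure Appl. Math.} 31 (1978).
\end{thebibliography}
\end{document}
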